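\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{defin}{Definition}
\newtheorem{lem}{Lemma}

\def\Real{\mathbb{R}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\k{\mathfrak{k}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\hol{\mathfrak{hol}}
\def\so{\mathfrak{so}}
\def\sl{\mathfrak{sl}}
\def\gl{\mathfrak{gl}}
\def\spin{\mathfrak{spin}}
\def\zr{\ltimes}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{Special holonomy on closed simply connected\\ Ricci-flat pseudo-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the subalgebras of $\so(r+p,r+q)$ that preserve an isotropic subspace of dimension $r$ and contain $\sl(r,\Real)$ and the nilradical of the stabilizer of this subspace. They are the higher index analogues of the Lorentzian holonomy algebras of types 1, 2 and 3, but their orthogonal parts are arbitrary. For $r\geq 18$ we realize all of them by geodesically complete Ricci-flat metrics on closed simply connected manifolds. Any finitely presented fundamental group can be prescribed as well. Without the Ricci condition it is enough to have $r\geq5$, and on tori $r\geq2$. It follows that, in any signature, the stabilizer of every spinor of nullity at least 18 is the holonomy algebra of a closed simply connected Ricci-flat manifold.
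\end{abstract}

{\bf Mathematical subject codes:} 53C29, 53C50, 53C25, 53C27

\section*{Introduction}

In Riemannian geometry the holonomy problem went through three stages. M.~Berger listed the candidates \cite{Ber}. Local metrics were then found, the last ones by R.~Bryant \cite{Br1}. Finally, the Ricci-flat special holonomy groups $SU(m)$, $Sp(m)$, $G_2$, $Spin(7)$ were realized on closed simply connected manifolds, see \cite{Joyce}. These are also the irreducible Riemannian holonomy groups that admit parallel spinors \cite{Wang}.

For Lorentzian manifolds the first two stages are complete. The weakly-irreducible not irreducible algebras fall into the four types of L.~B\'erard Bergery and A.~Ikemakhen \cite{BI}. By T.~Leistner's theorem their orthogonal parts are Riemannian holonomy algebras \cite{Le}, and A.~Galaev constructed metrics for all the resulting candidates \cite{G1}. Global examples are studied in \cite{BLL}. For Lorentzian manifolds with parallel spinors the third stage cannot be repeated on simply connected manifolds. Such a spinor defines a parallel vector field, hence a closed 1-form without zeros, and a closed simply connected manifold has no such form.

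In higher index there are many more holonomy algebras. The result closest to ours is due to Galaev \cite{G2}: for each subalgebra $\h\subset\so(p,q)$ there is a polynomial metric on $\Real^{p+q+4}$ of signature $(p+2,q+2)$ whose holonomy algebra has the orthogonal part $\h$. These metrics have parallel vector fields, so their holonomy algebras cannot occur on closed simply connected manifolds either. The irreducible holonomy groups with parallel spinors are listed in \cite{BK}, and local metrics with parallel spinors of degenerate types are described in \cite{Br2,Kath}. Compact manifolds with parallel isotropic distributions have been obtained as torus bundles over the circle, see e.g. \cite{DR}.

Here we carry out the third stage for a large class of weakly-irreducible algebras in higher index. The class consists of all algebras that preserve an isotropic subspace $N$ of dimension $r$ and contain $\sl(r,\Real)$ and the nilradical of the stabilizer of $N$. It includes the stabilizer of every spinor whose annihilator is $N$. If $r\geq18$, then every algebra of this class is the holonomy algebra of a complete Ricci-flat metric on a closed simply connected manifold, and the manifold depends only on $r$ and on the dimension. Thus the holonomy groups of closed simply connected Ricci-flat manifolds involve all connected linear Lie groups, they need not be closed, and one manifold can carry uncountably many of them.

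Our metrics are torus-invariant Walker metrics \cite{Wa}. In neutral signature they are locally of the type of the Riemann extensions \cite{PW}, for the connection that Cartan and Schouten attach to a frame. It is familiar from Kaluza--Klein theory that varying the fibre contributes a quadratic term to the Ricci tensor; for a recent Lorentzian version see \cite{AGK}. We use such a term to cancel the rest of the Ricci tensor. This step is an elementary relative of the isometric immersion theorems for indefinite metrics \cite{Gre,Gro}.

The scope of the result is limited in two ways. We do not realize the irreducible special groups, such as $SU(p,q)$ or $G_2^*$, on closed simply connected manifolds, and our method does not reach this harder problem. We also do not claim that the bounds 5 and 18 are optimal.

\section{Preliminaries}

Let $r\geq2$, $p,q\geq0$ and $n=p+q$. In $(\Real^{r+p,r+q},\eta)$ choose a basis
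$$v_1,\dots,v_r,\ x_1,\dots,x_n,\ z_1,\dots,z_r$$
in which the only non-zero products are $\eta(v_a,z_a)=1$ and $\eta(x_i,x_i)=\pm1$. The vectors $v_a$ span an isotropic subspace $N$, and the vectors $x_i$ span $\Real^{p,q}\cong N^\bot/N$. The stabilizer of $N$ in $\so(r+p,r+q)$ is
$$\p=(\gl(r,\Real)\oplus\so(p,q))\zr\n .$$
Here $\gl(r,\Real)$ is the action on $\Real^{r+p,r+q}/N^\bot$, and $\n=N\wedge N^\bot$. The ideal $\Lambda^2N$ is central in $\n$, and $\n/\Lambda^2N=N\otimes\Real^{p,q}$. We have the homomorphisms
$$\pr:\p\to\gl(r,\Real)\oplus\so(p,q),\qquad \sigma:\p\to\Real\oplus\so(p,q),$$
where $\sigma$ is $\pr$ followed by the trace on the first summand. The kernel of $\sigma$ is $\sl(r,\Real)\zr\n$.

\begin{defin}
For a subalgebra $\k\subset\Real\oplus\so(p,q)$ put $\g^{r,\k}=\sigma^{-1}(\k)$. Let $G^{r,\k}\subset SO(r+p,r+q)$ be the connected Lie subgroup with this Lie algebra. The projection $\h$ of $\k$ to $\so(p,q)$ is the orthogonal part of $\g^{r,\k}$.
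\end{defin}

The algebras $\g^{r,\k}$ are exactly the subalgebras of $\p$ that contain $\sl(r,\Real)\zr\n$. There are three possibilities:
\begin{description}
\item[type 1.] $\k=\Real\oplus\h$;
\item[type 2.] $\k=\h$;
\item[type 3.] $\k=\{(\varphi(L),L)\,|\,L\in\h\}$, where $\varphi:\h\to\Real$ is a non-zero homomorphism.
\end{description}
For $r=1$ and definite $\Real^{p,q}$ the same formulas give the first three types of \cite{BI}.

Each $\g^{r,\k}$ is weakly-irreducible, i.e. it preserves no proper non-zero nondegenerate subspace. Indeed, let $\Pi$ be a nondegenerate invariant subspace. Replacing $\Pi$ by $\Pi^\bot$ if necessary, we may assume that $\Pi\not\subset N^\bot$. Applying $\Lambda^2N$ and then $\sl(r,\Real)$, we get $N\subset\Pi$. Hence $\Pi^\bot\subset N^\bot$ and $\n\Pi^\bot\subset N\cap\Pi^\bot=0$. This forces $\Pi^\bot\subset N$, so $\Pi^\bot=0$.

\begin{defin}
The nullity of a non-zero spinor $\psi$ of a pseudo-Euclidean space is the dimension of the isotropic subspace $N_\psi=\{v\,|\,v\cdot\psi=0\}$.
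\end{defin}

Let $\psi$ have nullity $r\geq2$, and take $N=N_\psi$. The stabilizer $\g_\psi$ of $\psi$ preserves $N$. If $v\in N$ and $w\bot v$, then $v\wedge w$ acts on spinors as a multiple of $w\cdot v$, so it annihilates $\psi$. Such bivectors generate $\sl(r,\Real)\zr\n$. Consequently, {\it $\g_\psi$ is one of the algebras $\g^{r,\k}$.}

Besides the Ambrose--Singer theorem \cite{AS}, we will need two results from differential topology.

{\bf Theorem \cite{BrK}} {\it A closed connected stably parallelizable 5-manifold $S$ is parallelizable if $\sum_{i=0}^2\dim H_i(S;\mathbb Z_2)$ is even.}

{\bf Theorem \cite{Gro,EM}} {\it Let $S$ be a closed manifold of dimension $d\geq3$ with a volume form $\mu$, and let $U\subset S$ be a compact domain. Let $e_1,\dots,e_d$ be a frame on $S$ such that the forms $\iota_{e_a}\mu$ are exact near $U$. Then $S$ has a frame of $\mu$-preserving vector fields that coincides with the given frame near $U$.}

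This is Gromov's theorem on divergence-free frames \cite[p.~182]{Gro}, \cite[\S20.4]{EM} in its relative form. It is proved by showing that the pointwise independence of the differentials of $d$ forms of degree $d-2$ is an open ample relation, and such relations satisfy the relative $h$-principle.

\section{Main results}

Fix $r,p,q$ and a subalgebra $\k\subset\Real\oplus\so(p,q)$. The indices $a,b,c$ number the vectors of a frame on the base, and $i,j$ run from $1$ to $n$.

{\bf Constructions of the metrics.}
Our metrics depend on the following data:
\begin{itemize}
\item a closed manifold $B$ of dimension $r$ with a frame $e_1,\dots,e_r$;
\item a principal $T^{r+n}$-bundle $\pi:M\to B$ with a connection;
\item a map $E:B\to GL(n,\Real)$.
\end{itemize}
Let $V_1,\dots,V_r,U_1,\dots,U_n$ be the fundamental vector fields, let $Z_a$ be the horizontal lift of $e_a$, and put $X_i=\sum_jE_{ji}U_j$. Define $g$ to be the metric on $M$ in which the frame $V_a,X_i,Z_a$ has the same Gram matrix as the basis $v_a,x_i,z_a$.

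Let $z$ be a linear combination of the $e_a$ with constant coefficients. Denote by $\ad_z$ the matrix function that expresses the fields $[z,e_b]$ in the frame. Define the 1-forms $\tau$, $\omega$, $A$ by
$$\tau(z)=\tr\ad_z,\qquad E^{-1}dE=\omega+A,$$
where $\omega$ takes values in $\so(p,q)$ and $A$ is self-adjoint with respect to $\eta$. Define a symmetric tensor $\rho$ by
\begin{equation}\label{rho}
\rho(z,z)=z\big(\tau(z)+\tr A(z)\big)-\tfrac12\tr(\ad_z^2)-\tr\big(A(z)^2\big).
\end{equation}
These definitions make sense on a manifold of any dimension that carries a frame and a map $E$.

We choose the data in four steps. The existence statements used in them are Lemmas \ref{Lbase}, \ref{LE} and \ref{LW} below.

{\it Step 1.} We treat two cases at once.

In the {\it toral case} let $S=B=U=T^r$ with the coordinate frame, and let $M=T^{2r+n}$ with the product connection.

In the {\it general case} let $r\geq5$, let $\Gamma$ be a finitely presented group, and put $m=2r+n-5$. Let $U\subset T^5$ be a compact regular neighbourhood of the union of the five coordinate circles through $0$. Lemma \ref{Lbase} gives a closed hypersurface $S\subset\Real^6$, a principal $T^m$-bundle $M\to S$ with $\pi_1(M)=\Gamma$, and an embedding of $U$ into a ball in $S$. It also gives a volume-preserving frame on $S$ that equals the coordinate frame near $U$. Write $T^m=T^{r-5}\times T^{r+n}$ and put $B=M/T^{r+n}$. Trivialize $M$ over the ball, and choose connections on $B\to S$ and $M\to B$ that are the product connections over $U$.

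In both cases $u^1,u^2,\dots$ denote local flat coordinates on $U$ and $\partial_a=\partial/\partial u^a$.

{\it Step 2.} Choose a basis $K_1,\dots,K_d$ of $\k$ of the form
$$K_1=(\kappa,L_1),\quad K_2=(0,L_2),\ \dots,\ K_d=(0,L_d),\qquad\kappa\in\{0,1\}$$
(for $\k=0$ put $d=\kappa=0$). Put $L(y_2)=\sum_{s=1}^d y_2^sL_s$. By Lemma \ref{LE} there is a map $\widehat E(y_1,y_2)$ into $GL(n,\Real)$, defined for small $|y_2|$, such that $\widehat E(0)=1$ and the $\so(p,q)$-part of $\widehat E^{-1}d\widehat E$ is $L(y_2)dy_1$.

Take a small ball $Q\subset U$ whose closure does not meet the coordinate circles, and a $C^1$-small function $f\neq0$ with compact support in $Q$. Let $y_2=-\frac12\partial_2f$. Let $y_1$ be a function with compact support in $Q$ that equals $u^1$ near $\supp f$. On $Q$ replace $e_1$ by $\partial_1+\kappa f\partial_2$, and define $E=\widehat E(y_1,y_2)$ on all of $S$.

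{\it Step 3.} This step is needed only in the general case. Let $\rho_S$ be the tensor \eqref{rho} of the frame and the map $E$ on $S$. It vanishes on $U\setminus Q$. Let $U'$ be a thin connected open neighbourhood of the coordinate circles, with closure in the interior of $U\setminus Q$.

If $r\geq18$, then Lemma \ref{LW} gives a map $W:S\to SL(13,\Real)\subset SL(r-5,\Real)$ such that
\begin{equation}\label{W}
\tr\big((W^{-1}dW)^2\big)=2\rho_S,\qquad W|_{U'}=1 .
\end{equation}
If $r<18$, put $W=1$. The frame on $B$ consists of the horizontal lifts of the frame on $S$ and of the fields $\sum_\beta W_{\beta\alpha}Y_\beta$, where the $Y_\beta$ are the fundamental fields of $B\to S$. The map $E$ is pulled back to $B$.

{\it Step 4.} In both cases $B$ now contains a connected open set $O$ that is identified with a neighbourhood of the $r$ coordinate circles in $T^r$; in the general case $O=U'\times T^{r-5}$. On $O$ the frame is the coordinate one, $E=1$, and $\pi$ has the product connection. We make three kinds of changes with pairwise disjoint supports in $O$.
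\begin{itemize}
\item[(a)] Let $r\geq3$. For each $a$ take a closed orbit of $\partial_a$ in $O$, these $r$ orbits being disjoint. Take a function $w\neq0$ that is independent of $u^a$ and is supported in a thin tube around this orbit. For one index $b\neq a$ replace $e_b$ in the tube by $\partial_b+w\partial_a$.

If $r=2$, replace instead $e_2$ by $-(\partial_2\phi)\partial_1+(1+\partial_1\phi)\partial_2$. Here $\phi$ is a $C^1$-small function supported in a ball, such that $\partial_1\phi$ has a nondegenerate local maximum and a nondegenerate saddle.
\item[(b)] For each $i$ add $w\,du^1\otimes U_i$ to the connection form of $\pi$, where $w\neq0$ is supported in a small ball.
\item[(c)] Add $w\,du^1\otimes V_1$ to the connection form of $\pi$, where $w\neq0$ is supported in one more small ball.
\end{itemize}
This completes the construction. Note that $M$ does not depend on $\k$, and that it depends on $p,q$ only through $n$.

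\begin{theorem}\label{T1}
Let $\k\subset\Real\oplus\so(p,q)$ be any subalgebra and let $\Gamma$ be any finitely presented group. The metric $g$ of signature $(r+p,r+q)$ constructed above has the holonomy group $G^{r,\k}$ and the following properties:
$$\begin{array}{lll}\hline
r & \text{manifold } M & \text{metric } g\\\hline
r\geq2 & T^{2r+n} & \text{geodesically complete}\\
r\geq5 & \text{closed, }\pi_1(M)=\Gamma & \text{geodesically complete}\\
r\geq18\quad & \text{closed, }\pi_1(M)=\Gamma\quad & \text{geodesically complete and Ricci-flat}\\\hline
\end{array}$$
Moreover, $M$ has a global frame with the Gram matrix of $\eta$ in which the Levi-Civita connection form takes values in $\g^{r,\k}$.
\end{theorem}

Apply the theorem to the stabilizer of a spinor $\psi$, and use the spin structure given by the global frame. The spinor field that equals $\psi$ in this frame is parallel. We obtain the following.

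\begin{theorem}\label{T2}
Let $\psi$ be a spinor of nullity $r\geq18$ of a pseudo-Euclidean space of any signature. Then there is a closed, simply connected, geodesically complete Ricci-flat manifold of this signature with a parallel spinor field of the algebraic type of $\psi$, whose holonomy algebra is the full stabilizer $\g_\psi$. Without the Ricci condition this holds for $r\geq5$. If $r\geq2$, such a metric, not necessarily Ricci-flat, exists on a torus.
\end{theorem}

{\bf Explanation of the idea of the constructions.}
The base $B$ plays the role of the coordinate $x^{n+1}$ of the Lorentzian metrics in \cite{G1}. When it has dimension at least two, the bundle $N^\bot/N$ can have arbitrary curvature along it, as was observed in \cite{G2}. In Step 2 this curvature is produced by varying the flat metric of a torus, and the same function $y_2$ couples it to the trace part.

The Ricci tensor of $g$ is the pull-back of $\rho$, and $\rho$ does not involve the connection on $\pi$. Hence the bundle may be twisted until its fibre is killed in $\pi_1(M)$, at no cost in Ricci curvature. Since the trace form of $\sl(13,\Real)$ is indefinite, the map $W$ can cancel any $\rho_S$. Step 4 then enlarges the holonomy algebra, and for $r\geq3$ it does not change $\rho$.

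{\bf Example (Pure spinors).}
For $n=0$, $\k=0$ and $r\geq18$ we get closed simply connected Ricci-flat manifolds of signature $(r,r)$ with the holonomy algebra $\sl(r,\Real)\zr\Lambda^2\Real^r$. This is the stabilizer of a real pure spinor.

{\bf Example (Exceptional orthogonal parts).}
The Lorentzian algebras $g_2\zr\Real^7$ and $\spin(7)\zr\Real^8$ realized in \cite{G1} annihilate a vector, so they do not occur on closed simply connected manifolds. Their analogues
$$(\sl(r,\Real)\oplus g_2)\zr\n\subset\so(r,r+7),\qquad(\sl(r,\Real)\oplus\spin(7))\zr\n\subset\so(r,r+8)$$
do occur for $r\geq5$, and for $r\geq18$ the metrics are Ricci-flat.

{\bf Example (Arbitrary linear groups).}
Any subalgebra of $\gl(p,\Real)\subset\so(p,p)$ can be taken as $\k$. Thus every connected linear Lie group is the action of the holonomy group of a closed simply connected Ricci-flat manifold on a subquotient of the tangent space. Next, let $\k\subset\so(2)\oplus\so(2)\subset\so(4)$ be a line of irrational slope and let $r=18$. We get uncountably many non-conjugate non-closed holonomy groups of complete Ricci-flat metrics on one closed simply connected manifold of dimension 40. In contrast, the holonomy group of a simply connected Riemannian manifold is compact \cite{BL}.

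{\bf Proof of theorem \ref{T1}.}
We begin with the three existence statements used in the construction.

\begin{lem}\label{Lbase}
For every finitely presented group $\Gamma$ and every $m$ there are a closed connected hypersurface $S\subset\Real^6$ and a principal $T^m$-bundle $M\to S$ with $\pi_1(M)=\Gamma$, with the following property. The domain $U\subset T^5$ embeds into a ball in $S$ so that its coordinate frame extends to a frame on $S$ that preserves a volume form.
\end{lem}

{\it Proof.} Embed a finite 2-complex with the fundamental group $\Gamma$ into $\Real^6$. The boundary of a smooth regular neighbourhood is a closed hypersurface with the same fundamental group. Let $S$ be its connected sum in $\Real^6$ with $m$ or $m+1$ copies of $S^2\times S^3$. Each copy increases $\sum_{i=0}^2\dim H_i(S;\mathbb Z_2)$ by one, so we can make this sum even. A hypersurface is stably parallelizable, hence $S$ is parallelizable by \cite{BrK}.

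Let $M\to S$ be the bundle whose $m$ Chern classes are Poincar\'e dual to the spheres $S^3$ in $m$ of the summands. These classes are dual to the corresponding spheres $S^2$, so the boundary map $\pi_2(S)\to\pi_1(T^m)$ is onto. Therefore $\pi_1(M)=\pi_1(S)=\Gamma$.

The domain $U$ is a ball with five oriented 1-handles, so it embeds into a ball in $S$. Compare its coordinate frame with a frame of $S$ of the same orientation. The difference is a map $U\to GL^+(5,\Real)$, whose homotopy class is given by five elements of $\pi_1(SO(5))=\mathbb Z_2$. Twisting the embedding along a handle by a non-contractible loop in $SO(4)$ changes the corresponding element. We may thus assume that the map is null-homotopic, and then the coordinate frame extends to $S$.

Extend the coordinate volume form to a volume form $\mu$ on $S$. The forms $\iota_{\partial_a}\mu$ are closed near $U$, and they are exact because $H^4(U;\Real)=0$. Gromov's theorem now gives the required frame. $\Box$

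\begin{lem}\label{LE}
Let $L$ be a smooth curve in $\so(p,q)$. For some $\varepsilon>0$ there is a map $\widehat E:\Real\times(-\varepsilon,\varepsilon)\to GL(n,\Real)$ such that $\widehat E(0)=1$ and the $\so(p,q)$-part of $\widehat E^{-1}d\widehat E$ equals $L(y_2)dy_1$.
\end{lem}

{\it Proof.} We look for self-adjoint matrices $A_1(y_2)$, $A_2(y_2)$ such that the form $\Theta=(L+A_1)dy_1+A_2dy_2$ satisfies $d\Theta+\Theta\wedge\Theta=0$. The skew-adjoint and self-adjoint parts of this equation are
$$[A_1,A_2]=L',\qquad A_1'=[L,A_2].$$
Let $D=\mathrm{diag}(1,2,\dots,n)$. The map $A_2\mapsto[D,A_2]$ is an isomorphism from the space of self-adjoint matrices with zero diagonal onto $\so(p,q)$. The same is true with $D$ replaced by any nearby self-adjoint matrix $A_1$. So the first equation can be solved for $A_2$ as a smooth function of $(A_1,y_2)$. The second equation becomes an ordinary differential equation for $A_1$, which we solve with $A_1(0)=D$. The strip is simply connected, hence $\Theta=\widehat E^{-1}d\widehat E$ for a map $\widehat E$ with $\widehat E(0)=1$. $\Box$

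\begin{lem}\label{LW}
Let $T$ be a symmetric 2-tensor on a closed hypersurface $S\subset\Real^6$. There is a map $W:S\to SL(13,\Real)$ with $\tr((W^{-1}dW)^2)=T$, and $W$ can be taken equal to $1$ outside any given neighbourhood of $\supp T$.
\end{lem}

{\it Proof.} Let $\xi:S\to\Real^6$ be the inclusion, written as a column. The restriction of symmetric forms from $\Real^6$ to $TS$ is a surjective bundle map. Hence $T=-2\,d\xi^t\,C\,d\xi$ for a symmetric matrix function $C$ supported in $\supp T$. This equality persists if we multiply $\xi$ by a cut-off function equal to one near $\supp T$.

Using blocks of sizes $6,6,1$, put
$$P_1=\begin{pmatrix}0&0&0\\0&0&\xi\\0&0&0\end{pmatrix},\quad
P_2=\begin{pmatrix}0&C&0\\0&0&0\\0&0&0\end{pmatrix},\quad
P_3=\begin{pmatrix}0&0&0\\0&0&0\\\xi^t&0&0\end{pmatrix},$$
and let $W=(1+P_1)(1+P_2)(1+P_3)$. The three factors are unipotent, and
$$(1+P_3)\,W^{-1}dW\,(1+P_3)^{-1}=dP_1-P_2\,dP_1+dP_2+dP_3
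=\begin{pmatrix}0&dC&-C\,d\xi\\0&0&d\xi\\d\xi^t&0&0\end{pmatrix}.$$
The trace of the square of this matrix is $-2\,d\xi^t\,C\,d\xi=T$. $\Box$

The next lemma holds for any choice of the data that define $g$. We identify the tangent spaces of $M$ with $\Real^{r+p,r+q}$ by means of the frame $V_a,X_i,Z_a$. Then $N$ is spanned by the $V_a$, and $N^\bot$ is the vertical distribution.

\begin{lem}\label{Lg}
{\rm 1)} The Levi-Civita connection form of $g$ takes values in $\p$. Its image under $\pr$ is the pull-back of the form $z\mapsto(\frac12\ad_z,\omega(z))$ on $B$.

{\rm 2)} $\Ric=\pi^*\rho$.

{\rm 3)} The metric $g$ is geodesically complete.
\end{lem}

{\it Proof.} Write $[e_a,e_b]=\sum_c c_{ab}^ce_c$. The fields $V_a$ commute with the whole frame, the fields $X_i$ commute with each other, and
$$[Z_a,X_i]=(\omega+A)(e_a)X_i,\qquad [Z_a,Z_b]=\sum_cc_{ab}^cZ_c-F_{ab}-H_{ab}.$$
Here $F_{ab}$ and $H_{ab}$ are the components of the curvature of $\pi$ along the $X_i$ and along the $V_c$. For fields of the frame the Koszul formula reads
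$$2g(\nabla_YY',Y'')=g([Y,Y'],Y'')-g([Y',Y''],Y)+g([Y'',Y],Y').$$

1) For vertical $Y$ this formula gives $\nabla_YV_c=0$ and $g(\nabla_YX_i,X_j)=0$. It also gives
$$\nabla_{Z_a}V_c=-\tfrac12\sum_bc_{ab}^cV_b,\qquad g(\nabla_{Z_a}X_i,X_j)=g(\omega(e_a)X_i,X_j).$$
The action on $TM/N^\bot$ is dual to the action on $N$, so the claim follows.

2) Every vector field $Y$ satisfies
\begin{equation}\label{Boch}
\Ric(Y,Y)=\dv(\nabla_YY)-Y(\dv Y)-\tr\big((\nabla Y)^2\big).
\end{equation}
Let $Y$ have constant coefficients in the frame, and let $z$ be its projection to $B$. For a field $Y'$ of the frame we have $\nabla_{Y'}Y=\nabla_YY'-[Y,Y']$. By 1) and the formulas for the brackets, the endomorphism $\nabla Y$ preserves the flag $N\subset N^\bot\subset TM$. On $N$, $N^\bot/N$ and $TM/N^\bot$ it induces
$$-\tfrac12\ad_z^t,\qquad -A(z),\qquad -\tfrac12\ad_z .$$
Hence
$$\dv Y=-\tau(z)-\tr A(z),\qquad \tr\big((\nabla Y)^2\big)=\tfrac12\tr(\ad_z^2)+\tr\big(A(z)^2\big).$$
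Since $\ad_zz=0$, the field $\nabla_YY$ is vertical. It is invariant under the torus, so it is a combination of the Killing fields $V_a,U_i$ with coefficients that are constant on the fibres. Its divergence therefore vanishes, and \eqref{Boch} gives $\Ric(Y,Y)=\rho(z,z)$.

3) Let $\gamma$ be a geodesic. The functions $g(\dot\gamma,V_a)$ and $g(\dot\gamma,U_i)$ are constant. Since $B$ is compact, the $Z$-components and the $X$-components of $\dot\gamma$ are bounded. The $V$-components $\lambda_a=g(\dot\gamma,Z_a)$ satisfy $\dot\lambda_a=g(\dot\gamma,\nabla_{\dot\gamma}Z_a)$. The right-hand side has no terms quadratic in $\lambda$, because $g(V_b,\nabla_{V_c}Z_a)=-g(\nabla_{V_c}V_b,Z_a)=0$. Thus $|\dot\lambda|\leq\mathrm{const}\,(1+|\lambda|)$, and $\dot\gamma$ stays in a compact subset of $TM$ on every bounded interval. $\Box$

We return to the data of Steps 1--4. The topology of $M$ is given by Lemma \ref{Lbase}, and completeness by Lemma \ref{Lg}. It remains to find the Ricci tensor and the holonomy group.

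{\bf Proof of the equality $\Ric=0$ for $r\geq18$.}
Consider the frame on $B$ after Step 3. Let $z$ be a constant combination of its fields, and let $\bar z$ be the projection of $z$ to $S$. The matrix $\ad_z$ preserves the vertical subspace of $B\to S$. It acts there as $W^{-1}\bar z(W)$, and on the quotient as $\ad_{\bar z}$. Since $\det W=1$, the form $\tau$ on $B$ is the pull-back of the form $\tau$ on $S$. By \eqref{rho}, the tensor $\rho$ on $B$ is the pull-back of
$$\rho_S-\tfrac12\tr\big((W^{-1}dW)^2\big),$$
which is zero by \eqref{W}.

In a tube of Step 4(a) all brackets of the frame are multiples of $e_a$, and $e_a$ commutes with the frame. So $\tau=0$ and $\ad_z^2=0$ there, and $\rho$ remains zero. Steps 4(b) and 4(c) do not affect $\rho$. By Lemma \ref{Lg}, the metric is Ricci-flat.

{\bf Proof of the inclusion $\Hol\subset G^{r,\k}$.}
Let $\nu$ be the volume form that equals $1$ on a given frame. Then $\mathcal L_{e_a}\nu=-\tau(e_a)\nu$. Hence, if the frame preserves the volume form $e^h\nu$, then $\tau=dh$. This applies to the frame of Step 1.

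Step 2 adds $-\kappa\,\partial_2f\,du^1=2\kappa y_2dy_1$ to $\tau$. As we have just seen, Step 3 only pulls $\tau$ back, and Step 4 does not change it if $r\geq3$. If $r=2$, the new fields in Step 4(a) preserve $du^1\wedge du^2$, so $\tau$ changes by $d\log(1+\partial_1\phi)$. Thus in all cases there is a function $h$ on $B$ such that
\begin{equation}\label{theta}
(\tfrac12\tau,\omega)=(\tfrac12dh,0)+\theta,\qquad\theta=\sum_{s=1}^dy_2^sK_s\,dy_1 .
\end{equation}
By Lemma \ref{Lg}, the left-hand side is the image of the connection form under $\sigma$. Pass to the frame
$$e^{h/2r}V_a,\qquad X_i,\qquad e^{-h/2r}Z_a .$$
It has the same Gram matrix, and in it the image of the connection form under $\sigma$ is the $\k$-valued form $\theta$. So in this global frame the connection form takes values in $\g^{r,\k}$, and all parallel transports belong to $G^{r,\k}$. This proves the inclusion and the last statement of the theorem.

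{\bf Proof of the inclusion $\g^{r,\k}\subset\hol$.}
Take the base point over a point of $O$ outside the supports of Step 4. The complement of these supports in $O$ is connected, and the connection form vanishes over it. Hence each support can be reached from the base point by a path with trivial parallel transport.

\begin{lem}\label{Lhol}
We have {\rm 1)} $\sigma(\hol)=\k$; {\rm 2)} $\sl(r,\Real)\oplus\{0\}\subset\pr(\hol)$; {\rm 3)} $\n\subset\hol$.
\end{lem}

{\it Proof.} 1) We already know that $\sigma(\hol)\subset\k$. Parallel transports belong to $G^{r,\k}$, so we may check the equality at any point. By \eqref{theta}, the image of the curvature under $\sigma$ is
$$d\theta+\theta\wedge\theta=\sum_{s=1}^d s\,y_2^{s-1}K_s\,dy_2\wedge dy_1 .$$
Take a segment in $Q$ parallel to $\partial_2$ on which $y_2$ is not constant, and lift it to $M$. Since $y_1=u^1$ near $\supp y_2$, the form $\theta$ vanishes along the lift. At the points where $\partial_2y_2\neq0$ the function $y_2$ takes infinitely many values, and the corresponding elements $\sum_s s\,y_2^{s-1}K_s$ span $\k$. By the Ambrose--Singer theorem they all lie in $\sigma(\hol)$.

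2) Let $r\geq3$, and consider the tube in which $e_b=\partial_b+w\partial_a$. Put $\beta=dw\wedge du^b$. The brackets of the frame are $[e_c,e_{c'}]=\beta(e_c,e_{c'})e_a$, and $\omega=0$. By Lemma \ref{Lg}, the image of the connection form under $\pr$ takes values in the commutative algebra
$$\mathfrak a_a=\{e_a\otimes\zeta\,|\,\zeta(e_a)=0\}\subset\sl(r,\Real).$$
Choose $c\neq a,b$. Using $d\beta=0$, we obtain
$$\pr R(Z_c,Z_b)=-\tfrac12\,e_a\otimes d(\partial_cw).$$
The function $\partial_cw$ is a non-zero compactly supported function of the $r-1$ variables other than $u^a$. It is invariant under no translation of these variables, so its differentials span the annihilator of $e_a$. Parallel transport inside the tube acts trivially on $\mathfrak a_a$. Hence $\mathfrak a_a\subset\pr(\hol)$. The algebras $\mathfrak a_1,\dots,\mathfrak a_r$ generate $\sl(r,\Real)$.

Let $r=2$. In the ball of Step 4(a) we have $\omega=0$ and $\tau=dh$ with $h=\log(1+\partial_1\phi)$. So the loops in this ball contribute a subalgebra of $\sl(2,\Real)\oplus\{0\}$ to $\pr(\hol)$. We have $[e_1,e_2]=e_1(h)e_2-e_2(h)e_1$. At a critical point of $h$, with $h_{ab}=e_ae_b(h)$, this gives
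$$\pr R(Z_1,Z_2)=\frac12\begin{pmatrix}h_{12}&h_{22}\\-h_{11}&-h_{12}\end{pmatrix}.$$
The determinant of this matrix is positive at the maximum and negative at the saddle. A proper subalgebra of $\sl(2,\Real)$ is conjugate into $\so(2)$ or into the triangular algebra, so it cannot contain elements with both signs of the determinant. Hence we get all of $\sl(2,\Real)$.

3) Over the balls of Steps 4(b) and 4(c) the connection form takes values in $\n$. Over the ball of Step 4(b) with the index $i$, the Koszul formula gives
$$\nabla V_c=0,\qquad\nabla_{Z_a}X_j=\tfrac12\sum_bg(F_{ab},X_j)V_b,$$
and $\nabla_YX_j=0$ for vertical $Y$. Since $F$ is closed and $F_{21}=(\partial_2w)X_i$, we get
$$R(Z_2,Z_1)X_j=-\tfrac12\,g(X_i,X_j)\sum_c(\partial_c\partial_2w)V_c .$$
Parallel transport inside the ball acts trivially on $\n/\Lambda^2N$. Thus the image of $\hol\cap\n$ in $N\otimes\Real^{p,q}$ contains a non-zero element of $N\otimes x_i$ for each $i$. By 2) this image is invariant under $\sl(r,\Real)$, so it is the whole of $N\otimes\Real^{p,q}$.

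Over the ball of Step 4(c) the metric has the local form
$$2\sum_a dt^adu^a+2w\,(du^1)^2+\sum_i\eta(x_i,x_i)(ds^i)^2,$$
where $t^a,s^i$ are coordinates on the fibre. Its connection form takes values in $\Lambda^2N$, and $g(R(Z_1,Z_2)Z_2,Z_1)=-\partial_2^2w$ is not identically zero. Hence $\hol\cap\Lambda^2N\neq0$. The $\sl(r,\Real)$-module $\Lambda^2N$ is irreducible, so 2) implies $\Lambda^2N\subset\hol$. Therefore $\n\subset\hol$. $\Box$

By claims 2) and 3), the algebra $\hol$ contains $\sl(r,\Real)\zr\n=\ker\sigma$. By claim 1),
$$\hol=\sigma^{-1}(\k)=\g^{r,\k}.$$
Together with the inclusion $\Hol\subset G^{r,\k}$, this gives $\Hol=G^{r,\k}$ and finishes the proof of Theorem \ref{T1}. $\Box$

\end{document}
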